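# A short proof of scarring on KAM tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gomes and Hassell proved that, for almost every member of a one-parameter family of quantized KAM systems on a surface, almost every KAM torus carries positive semiclassical mass. Their proof rests on a quantum Birkhoff normal form. We give a proof that uses only leading-order WKB states. Their error, $O(h^2)$, is of the order of the mean level spacing, and an elementary count of close pairs shows that this is enough. The result is therefore stable under arbitrary self-adjoint perturbations of norm $O(h^2)$.

## 1. The theorem

### Setting

Let $M$ be a closed smooth surface. Let $P_h(t)$, $|t|<1$, be self-adjoint elliptic semiclassical pseudodifferential operators of fixed positive order, acting on half-densities. Their local Weyl symbols are $p_t+hq_t+O(h^2)$, where the principal symbol $p_t$ and the subprincipal symbol $q_t$ are real and smooth in $(x,\xi,t)$.

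Assume that $p_0$ has action–angle coordinates $(\theta,I)\in\mathbb T^2\times D$ on part of $T^*M$, where $\mathbb T^2=\mathbb R^2/2\pi\mathbb Z^2$ and $D$ is a closed disc. We translate $D$ so that $I_k=\frac1{2\pi}\oint\xi\,dx$ over the $k$-th basic cycle, and we give $d\theta$ total mass one. Write $H(\theta,I;t)$ for $p_t$ in these coordinates, and put
$$H^0(I)=H(\theta,I;0),\qquad H^1(I)=\int\partial_tH(\theta,I;0)\,d\theta .$$
Throughout, $\nabla=\nabla_I$. We assume that $H^0$ is nondegenerate: $\nabla H^0$ is a diffeomorphism of $D$ onto a set $\Omega$. Fix $\kappa>0$ and $\tau>1$, and let
$$\Omega_\kappa=\{\omega\in\Omega:\ \operatorname{dist}(\omega,\partial\Omega)\ge\kappa,\ \ |\omega\cdot k|\ge\kappa|k|^{-\tau}\ \text{ for all }k\in\mathbb Z^2\setminus\{0\}\}.$$
For $\omega\in\Omega_\kappa$ and small $t$, let $\Lambda_{\omega,t}$ be the KAM torus of $p_t$ with frequency $\omega$.

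Suppose that an orthonormal eigenbasis is given for each $h$ in a sequence tending to $0$. We say that these bases *scar on* $\Lambda$ if, along a subsequence, there are basis elements $u_h$ with bounded eigenvalues whose semiclassical measure $\nu$ satisfies $\nu(\Lambda)>0$.

**Theorem 1.** *Assume that*
$$\nabla H^0\text{ and }\nabla H^1\text{ are linearly independent on }D.\tag{T}$$
*Then there is $t_0>0$ such that, for every sequence $h_j\to0$, almost every $t\in[0,t_0]$ has the following property. If $V_h$ are self-adjoint operators with $\|V_h\|=O(h^2)$, then any orthonormal eigenbases of $P_{h_j}(t)+V_{h_j}$ scar on $\Lambda_{\omega,t}$ for almost every $\omega\in\Omega_\kappa$.*

### Previous work

Taking $V_h=0$ gives the main theorem of Gomes and Hassell [GH, Theorem 1.1], who work with Gevrey symbols and $q_t=0$. They also note that their proof extends to $C^\infty$ symbols, given a suitable normal form [GH, §4].

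Their proof starts from Popov's quantum Birkhoff normal form [P2], extended to families by Gomes [G]. This supplies quasimodes with error $O(h^{\beta+1})$, where $\beta>7/2$. A Diophantine spacing estimate and an analysis on $t$-intervals of length $h^{3/4}$ then show that most quasi-eigenvalues are isolated at scale $h^\beta$. Yuan and Li [YL] follow the same scheme in higher dimensions. I know of no other proof.

### What is new

We do not isolate the quasi-eigenvalues. We show that windows of width comparable to $h^2$ around them have bounded overlap on average, and that this suffices.

At that scale the first WKB approximation, on one torus at a time, is accurate enough. The quantum normal form, the Gevrey calculus, the higher transport equations and the Diophantine spacing estimate are not needed. Neither is any orthogonality of the quasimodes, or any uniformity of their errors in $\omega$ or $t$.

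The conclusion is also stronger. The subprincipal symbol is arbitrary, and the exceptional set of $t$ does not depend on $V_h$. For example, if $P_h(t)=h^2\Delta_{g_t}$, then one set of parameters of full measure works for all the operators $\Delta_{g_t}+V$ with $V\in L^\infty(M;\mathbb R)$. Section 4 gives a variant with no exceptional parameters.

Several ideas are borrowed:

- Using (T) to make quasi-eigenvalues cross transversally is from [GH].
- Passing from a window with boundedly many eigenvalues to a scar is from Zelditch [Ze] and Hassell [H].
- Lemma 1 is the computation behind Percival's variational principle [Pe].
- Quasimodes near tori that only approximately satisfy the Bohr–Sommerfeld rule are classical [CdV, L, DR].
- Lemma 3 is modelled on Kaufman's proof of Marstrand's projection theorem [K].

## 2. Three standard facts

Besides the basic theory of semiclassical measures [Zw, Ch. 5], we use the following. We write $X_p$ for the Hamilton field of $p$, and $\alpha=\xi\,dx$.

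**(KAM)** *There are a neighbourhood $U$ of $\Omega_\kappa$, a number $t_1>0$, and maps $\Phi_{\omega,t}:\mathbb T^2\to T^*M$, smooth in $(\theta,\omega,t)\in\mathbb T^2\times U\times(-t_1,t_1)$, with these properties. At $t=0$ they are the unperturbed tori $\theta\mapsto(\theta,(\nabla H^0)^{-1}(\omega))$. If $\omega\in\Omega_\kappa$ or $t=0$, then $\Phi=\Phi_{\omega,t}$ is a Lagrangian embedding and*
$$\omega\cdot\partial_\theta\Phi=X_{p_t}\circ\Phi.\tag{1}$$

This is the classical KAM theorem with a parameter, and it defines the tori $\Lambda_{\omega,t}=\Phi_{\omega,t}(\mathbb T^2)$. For Gevrey Hamiltonians, the setting of [GH], see [P1] and [G, §3]. For $C^\infty$ Hamiltonians see [Pö] and, with parameters, [BHT] and [PT, §9]. The last reference gives $C^1$ dependence on $t$, which is all that we use.

These Lagrangian embeddings are all Lagrangian isotopic, so they have a common Maslov class $\vartheta\in\mathbb Z^2$.

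**(WKB)** *Fix $t$ and a Lagrangian embedding $\Phi:\mathbb T^2\to\{p_t=E\}$ satisfying (1), with actions $I$ and Maslov class $\vartheta$. Consider amplitudes $a=a_h\in C^\infty(\mathbb R^2)$, bounded with all derivatives uniformly in $h$, such that*
$$a(\theta+2\pi k)=e^{2\pi i k\cdot(\vartheta/4-I/h)}\,a(\theta),\qquad k\in\mathbb Z^2.\tag{2}$$
*Maslov's canonical operator maps these linearly to smooth half-densities $T_ha$ on $M$, and*
$$(P_h(t)-E)\,T_ha=h\,T_h\big(-i\omega\cdot\partial_\theta a+(q_t\circ\Phi)a\big)+O_{L^2}(h^2),\tag{3}$$
$$\langle A\,T_ha,T_ha\rangle=\int(\sigma(A)\circ\Phi)\,|a|^2\,d\theta+O(h)\tag{4}$$
*for every semiclassical pseudodifferential operator $A$ of order zero.*

This is the leading-order calculus of Lagrangian states [D, §1], [MF]. Away from caustics, $T_ha$ is a sum of terms $e^{iS/h}a\,|d\theta|^{1/2}$ with $dS=\alpha$, and (3) is the first transport equation.

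The statement is usually given for periodic $a$, when (2) is the Bohr–Sommerfeld rule. The construction is the same under (2). On small discs of the torus, (3) and (4) hold for every $h$. On overlaps, the local operators agree modulo $O(h)$ up to constants of modulus one. The product of these constants around the cycle $k$ is $e^{2\pi ik\cdot(I/h-\vartheta/4)}$, which (2) cancels. The local states therefore patch by a partition of unity $\{\psi_l\}$. The extra terms in (3) containing $\partial_\theta\psi_l$ add up to $O(h^2)$, because $\sum_l\partial_\theta\psi_l=0$.

**(Weyl)** *For fixed $t$, the operator $P_h(t)+V_h$ has $O(h^{-2})$ eigenvalues in any bounded interval, counted with multiplicity.*

By the elliptic estimate and the min–max principle, this reduces to Weyl's law for the Laplacian [Zw, Ch. 14].

## 3. Proof of Theorem 1

### Step 1. Energy as a function of action

For all $(\omega,t)\in U\times(-t_1,t_1)$, with $\Phi=\Phi_{\omega,t}$, put
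$$I_k(\omega,t)=\int\alpha(\partial_{\theta_k}\Phi)\,d\theta,\qquad k=1,2 .$$
When $\Phi$ is Lagrangian, these are its actions. In particular $I(\omega,0)=(\nabla H^0)^{-1}(\omega)$. Since $\Omega_\kappa$ is compact, we may shrink $U$ and $t_1$ so that $(\omega,t)\mapsto(I(\omega,t),t)$ is a diffeomorphism onto an open set $W\subset\mathbb R^3$. Define smooth functions $K,L$ on $W$ by
$$K(I(\omega,t),t)=\int p_t\circ\Phi\,d\theta,\qquad L(I(\omega,t),t)=\int q_t\circ\Phi\,d\theta .$$

**Lemma 1.** *If $\omega\in\Omega_\kappa$ or $t=0$, then at the point $(I(\omega,t),t)$ we have*
$$\nabla K=\omega,\qquad \partial_tK=\int(\partial_tp_t)\circ\Phi\,d\theta .$$

*Proof.* Let a prime denote the derivative in any direction in $(\omega,t)$. We have
$$\big(\alpha(\partial_{\theta_k}\Phi)\big)'-\partial_{\theta_k}\big(\alpha(\Phi')\big)=d\alpha(\Phi',\partial_{\theta_k}\Phi).$$
Integrate in $\theta$, multiply by $\omega_k$ and sum over $k$. By (1),
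$$\omega\cdot I'=\int d\alpha(\Phi',X_{p_t})\,d\theta=\int dp_t(\Phi')\,d\theta .$$
Hence $K'=\omega\cdot I'+t'\int(\partial_tp_t)\circ\Phi\,d\theta$. ∎

In particular $K(I,0)=H^0(I)$ and $\partial_tK(I,0)=H^1(I)$. By (T), after shrinking $U$ and $t_1$ again,
$$\nabla K\text{ and }\nabla\partial_tK\text{ are linearly independent on }W.\tag{5}$$
Fix $0<t_0<t_1$, and put
$$K_h=K+hL,\qquad \Gamma_h=h(\mathbb Z^2+\vartheta/4).$$
For $I\in\mathbb R^2$, let $\gamma_h(I)$ be the point $\gamma\in\Gamma_h$ with $I\in\gamma+[0,h)^2$.

### Step 2. One quasimode on each torus

**Lemma 2.** *Fix $\omega\in\Omega_\kappa$ and $t\in[0,t_0]$, and let $I=I(\omega,t)$. For small $h$ there are unit vectors $v_h$ with*
$$\big\|\big(P_h(t)+V_h-K_h(\gamma_h(I),t)\big)v_h\big\|=O(h^2).$$
*Moreover, $\|Av_h-v_h\|\to0$ whenever $A$ has order zero and $\sigma(A)=1$ on $\Lambda_{\omega,t}$.*

*Proof.* Orbits are dense in $\Lambda_{\omega,t}$, so $p_t$ is constant there, equal to $K(I,t)$. Since $\omega$ is Diophantine, Fourier series give a real $g\in C^\infty(\mathbb T^2)$ with
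$$\omega\cdot\partial_\theta g=q_t\circ\Phi-L(I,t).$$
(If $q_t=0$, take $g=0$.) With $\gamma=\gamma_h(I)$, let
$$a(\theta)=\exp\big(i(\gamma-I)\cdot\theta/h-ig(\theta)\big).$$
This satisfies (2) because $\gamma\in\Gamma_h$. Its derivatives are uniformly bounded because $|\gamma-I|\le2h$. By (3),
$$P_h(t)\,T_ha=\big(K(I,t)+\omega\cdot(\gamma-I)+hL(I,t)\big)T_ha+O(h^2).$$
By Lemma 1 and Taylor's formula, the bracket equals $K_h(\gamma,t)+O(h^2)$. Since $|a|=1$, (4) gives $\|T_ha\|\to1$. Take $v_h=T_ha/\|T_ha\|$ and note that $\|V_hv_h\|=O(h^2)$. The last assertion is (4) applied to $(A-1)^*(A-1)$. ∎

### Step 3. Counting close pairs

For a real function $f$ on a disc $B$, let
$$Q_h(f,B)=\#\{(\gamma,\gamma')\in(\Gamma_h\cap B)^2:\ |f(\gamma)-f(\gamma')|\le h^2\}.$$

**Lemma 3.** *Let $F,G$ be smooth real functions near $(I_*,t_*)$, and let $F_h=F+hG$. Suppose that $\nabla F$ and $\nabla\partial_tF$ are linearly independent at $(I_*,t_*)$. Then, for every sufficiently small open disc $B$ centred at $I_*$ and open interval $J\ni t_*$,*
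$$\int_JQ_h(F_h(\cdot,t),B)\,dt=O(h^{-2}).$$

*Proof.* Call the two independent vectors $Y$ and $Z$. There is $c>0$ such that $\max(|e\cdot Y|,|e\cdot Z|)\ge2c$ for all unit vectors $e$. For small $B$, $J$ and $h$, we have $|\nabla F_h-Y|\le c$ and $|\nabla\partial_tF_h-Z|\le c$ on $B\times J$.

Take distinct $\gamma,\gamma'\in\Gamma_h\cap B$. Write $\gamma-\gamma'=hk$ with $k\in\mathbb Z^2$, and put $\delta(t)=F_h(\gamma,t)-F_h(\gamma',t)$. Integrating along the segment from $\gamma'$ to $\gamma$ shows that
$$\text{either}\quad|\delta|\ge ch|k|\ \text{ on all of }J,\qquad\text{or}\quad|\partial_t\delta|\ge ch|k|\ \text{ on all of }J.$$
In the first case the set $\{t\in J:|\delta(t)|\le h^2\}$ is empty once $h<c$. In the second case it has length at most $2h/(c|k|)$.

There are $O(h^{-2})$ choices of $\gamma$. Including the diagonal pairs, the integral is therefore at most
$$Ch^{-2}\Big(|J|+\sum_{k\in\mathbb Z^2,\ 0<|k|\le C/h}\frac{2h}{c|k|}\Big)=O(h^{-2}).\qquad∎$$

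### Step 4. Few close pairs imply scarring

**Lemma 4.** *Fix $t\in[0,t_0]$ and an open disc $B$ with $\overline B\times\{t\}\subset W$. Suppose that $Q_h(K_h(\cdot,t),B)=O(h^{-2})$ along a sequence $h\to0$. Then any orthonormal eigenbases of $P_h(t)+V_h$ along this sequence scar on $\Lambda_{\omega,t}$, for almost every $\omega\in\Omega_\kappa$ with $I(\omega,t)\in B$.*

*Proof.* All limits are taken along the given sequence. For $I\in B$ and an integer $R\ge1$, let $N_{h,R}(I)$ be the number of eigenvalues within distance $Rh^2$ of $K_h(\gamma_h(I),t)$. If $\gamma_h(I)\notin B$, put $N_{h,R}(I)=0$ instead. For a given $I$ this does not happen once $h$ is small.

For $\ell\in\mathbb Z$, define:

- $m_\ell$, the number of $\gamma\in\Gamma_h\cap B$ with $K_h(\gamma,t)\in[\ell h^2,(\ell+1)h^2)$;
- $n_\ell$, the number of eigenvalues in $[(\ell-R)h^2,(\ell+R+1)h^2)$.

By hypothesis, $\sum m_\ell^2\le Q_h(K_h(\cdot,t),B)=O(h^{-2})$. Each eigenvalue is counted by $2R+1$ of the numbers $n_\ell$, and $K_h(\cdot,t)$ is uniformly bounded on $B$. So (Weyl) gives $\sum_{\ell:\,m_\ell\ne0}n_\ell=O_R(h^{-2})$. Each lattice cell has area $h^2$, so by Cauchy–Schwarz
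$$\int_BN_{h,R}(I)^{1/2}\,dI\ \le\ h^2\sum_\ell m_\ell\,n_\ell^{1/2}\ =\ O_R(1).$$
By Fatou's lemma, almost every $I\in B$ satisfies
$$\liminf_{h\to0}N_{h,R}(I)<\infty\quad\text{for every integer }R\ge1.\tag{6}$$
The map $\omega\mapsto I(\omega,t)$ is a diffeomorphism. It therefore suffices to prove scarring when $\omega\in\Omega_\kappa$ and $I=I(\omega,t)$ satisfies (6).

Take $v_h$ from Lemma 2, and choose $R$ so that its error is at most $Rh^2/2$. Expand $v_h$ in the eigenbasis. The eigenvalues farther than $Rh^2$ from $K_h(\gamma_h(I),t)$ contribute at most $1/4$ to $\|v_h\|^2=1$. By (6), along a subsequence the number of remaining eigenvalues is at most a fixed $N$. Hence one of the corresponding basis elements $u_h$ satisfies
$$|\langle u_h,v_h\rangle|^2\ge\frac3{4N}.$$

Pass to a further subsequence along which $u_h$ has a semiclassical measure $\nu$. Let $\varphi\in C_c^\infty(T^*M;[0,1])$ equal $1$ on $\Lambda_{\omega,t}$, and let $A$ be a self-adjoint quantization of $\varphi$. Since $\|Av_h-v_h\|\to0$,
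$$\int\varphi^2\,d\nu=\lim\|Au_h\|^2\ \ge\ \limsup|\langle u_h,Av_h\rangle|^2\ \ge\ \frac3{4N}.$$
Letting $\varphi$ decrease to the indicator function of $\Lambda_{\omega,t}$ gives $\nu(\Lambda_{\omega,t})\ge3/(4N)$. ∎

### Conclusion

By (5), Lemma 3 applies to $F=K$ and $G=L$ at every point of $W$. Cover the compact set
$$\{(I(\omega,t),t):\ \omega\in\Omega_\kappa,\ 0\le t\le t_0\}$$
by finitely many of the resulting sets $B\times J$, with closures in $W$. For each of them, Fatou's lemma gives
$$\liminf_{j\to\infty}h_j^2\,Q_{h_j}(K_{h_j}(\cdot,t),B)<\infty\quad\text{for almost every }t\in J.$$
Discard these finitely many null sets of $t$. They depend neither on $V_h$ nor on the eigenbases.

For any remaining $t\in[0,t_0]$, Lemma 4 applies, along a subsequence of $(h_j)$, to each disc $B$ whose interval $J$ contains $t$. These discs cover $\{I(\omega,t):\omega\in\Omega_\kappa\}$. This proves Theorem 1. ∎

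## 4. A variant for every parameter

For suitable non-homogeneous Hamiltonians one can average over $h$ instead of $t$. This gives scarring for each individual operator, with no transversality condition on the perturbation. The normalization of the actions made in Section 1 matters here.

**Theorem 2.** *Replace (T) by the assumption that $\nabla H^0(I)$ and $\nabla^2H^0(I)\,I$ are linearly independent on $D$. Then there is $t_0>0$ such that, for every $t\in[0,t_0]$, there is a sequence $h_j\to0$ for which $t$ has the property stated in Theorem 1.*

*Proof.* Hypothesis (T) was used only to obtain (5), which Lemmas 1–4 do not need. Since $K(I,0)=H^0(I)$, we may instead arrange that $\nabla K$ and $\nabla^2K\,I$ are linearly independent on $W$.

Fix $t\in[0,t_0]$ and $I_*$ with $(I_*,t)\in W$. Put
$$F(I,s)=K(sI,t),\qquad G(I,s)=sL(sI,t).$$
At $s=1$ we have $\nabla F=\nabla K$ and $\nabla\partial_sF=\nabla K+\nabla^2K\,I$. So Lemma 3 applies at $(I_*,1)$, with $s$ as the parameter, and gives $B$ and $J$. Let $B'$ be the concentric disc of half the radius. Choose $\varepsilon\in(0,1)$ so that $s\in J$ and $B'\subset sB$ for all $s\in[1-\varepsilon,1]$.

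For each small $\hbar$, Lemma 3 provides $s\in[1-\varepsilon,1]$ with $Q_\hbar(F_\hbar(\cdot,s),B)\le C\hbar^{-2}$, where $C$ does not depend on $\hbar$. Put $h=s\hbar\le\hbar$. Then $\Gamma_h=s\Gamma_\hbar$ and $K_h(s\gamma,t)=F_\hbar(\gamma,s)$. Hence
$$Q_h(K_h(\cdot,t),B')\le Q_\hbar(F_\hbar(\cdot,s),B)\le Ch^{-2},$$
and Lemma 4 applies to $B'$ along a sequence of such $h$. Cover $\{I(\omega,t):\omega\in\Omega_\kappa\}$ by finitely many discs $B'$ and merge their sequences. ∎

For example, Theorem 2 applies to $(hD_{x_1}-1)^2+(hD_{x_2})^2+tV(x)$ on the flat torus, for any smooth real $V$ and any closed disc $D\subset\{I_2\ne0\}$. Condition (T) fails in this example, because $H^1$ is constant.
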